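\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}

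\title{\bf Parallel transport and Wilson loops\\ on quantum principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=.75ex

\begin{quote}{\bf Abstract} We realise parallel transport on a quantum principal bundle $P$ over $B$ as a gauge-covariant map from differential operators on $B$ to the dual of the Ehresmann-Schauenburg Hopf algebroid $\CL(P,H)$. This leads to Wilson loops on compact quantum manifolds, a class that contains closed Riemannian manifolds, finite graphs, noncommutative tori and the $q$-sphere. We prove that these Wilson loops are complete: two hermitian connections have the same ones if and only if they are gauge equivalent. The bundle itself is determined exactly up to a unitary class in the non-Abelian cohomology $\CH^2(\CL(P,H),B)$ of Han and Majid. For irreducible multiplicative connections the ambiguity is the invariant second cohomology of the structure quantum group. On every noncommutative torus, we also prove that the open Wilson lines of the physics literature are complete.\end{quote}

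\begin{quote}2020 Mathematics Subject Classification: 16T05, 58B32, 58B34, 81T75\end{quote}

\section{\bf Introduction}

A connection on a principal bundle can be traded for its parallel transport, a morphism from the path groupoid of the base to the Ehresmann groupoid of the bundle \cite{Bar}. The traces of transport around loops are the Wilson loops. Curvature does not determine a connection up to gauge transformations, but for the unitary groups the Wilson loops do \cite{Gil,Sen}, and for this reason they are the basic observables of gauge theory. In noncommutative geometry there is a well developed theory of quantum principal bundles and their connections \cite{BrzMa,Haj,BM}. The base $B$, however, may have no points and no paths, and few automorphisms to serve as flows.

Han and Majid \cite{HM} described gauge transformations as vertical bisections of the Ehresmann-Schauenburg Hopf algebroid $\CL(P,H)$. They left open the construction of a gauge-covariant parallel transport, with differential operators in place of paths. They also found that bisections and twisting cocycles belong to a single non-Abelian cohomology, and suggested that this points to a higher form of gauge theory. Our purpose is to construct the transport, to prove that its Wilson loops classify connections, and to show that this classification is where $\CH^2(\CL(P,H),B)$ enters gauge theory. The closest earlier result that we know is due to Schenkel \cite{Sche}, who proved completeness of Wilson observables over a matrix algebra with a derivation-based calculus. For Moyal spaces and noncommutative tori, `open Wilson lines' were introduced in \cite{IIKK,AMNS,GHI} and are treated on physical grounds as an overcomplete set of observables, see for example \cite{Nek}.

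The algebraic step is Theorem~\ref{thm:transport}. It identifies strong connections with algebra maps from the differential operators of \cite{BB} to the dual of $\CL(P,H)$, and multiplicative connections with bialgebroid morphisms from the bialgebroid of Ghobadi \cite{Gho}. This follows quite directly from those constructions. To obtain invariants, we apply the transport map to a universal Laplacian and take traces of products of heat kernels and elements of $B$. Classically these traces are Wilson loops averaged over Brownian motion, but they make sense without paths or flows. Our main result, Theorem~\ref{thm:wilson}, is that they determine a hermitian module with connection up to isomorphism, over any compact quantum manifold in the sense of Definition~\ref{def:cqm}. The state on $B$ need not be a trace. The proof combines the method of Specht \cite{Spe} and Giles \cite{Gil} for recovering operators from traces with a noncommutative form of the fact that a Laplacian remembers its connection \cite[Prop.~2.5]{BGV}. It is close in spirit to Connes' unitary invariant of a Riemannian metric \cite{Con}.

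Section~\ref{sec:coh} draws the consequences for principal bundles. By Theorem~\ref{thm:main}, the group under which Wilson loops classify connections is the unitary part of the group $C^1(\CL(P,H),B)$ of extended vertical bisections in \cite{HM}. Moreover, the bundles that cannot be told apart from $P$ are precisely its twists by unitary 2-cocycles. Theorem~\ref{thm:irred} computes this ambiguity for irreducible multiplicative connections. For a simply connected simple structure group and its $q$-deformations, it disappears except for $\mathrm{Spin}(4n)$, where there are exactly two bundles. Classical Wilson loops are already known to be incomplete for some structure groups \cite{Lar,Lev}, and our results place this failure in a cohomological setting. Finally, Theorem~\ref{thm:torus} proves completeness of open Wilson lines for every projective module over every noncommutative torus, by way of a trace formula.

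We do not characterise the functionals that arise as Wilson loops. The analytic results also need a positive bimodule metric, which not every covariant calculus on a quantum group possesses. The results of Section~\ref{sec:transport} need no metric.

\section{\bf Preliminaries}

We work over $\C$ and omit summation signs in tensor products. We begin with the classical formula that motivates our definition of Wilson loops, and then fix our algebraic conventions.

\subsection{Recap of classical Wilson loops}

Let $E$ be a hermitian vector bundle with connection $\nabla$ over a closed Riemannian manifold, and let $\square_E=\nabla^*\nabla$. For functions $a_1,\dots,a_k$ and $\beta>0$, the Feynman-Kac formula \cite{Gun} gives
\begin{equation}\label{FK}
\Tr\big(a_1e^{-\beta\square_E}\cdots a_ke^{-\beta\square_E}\big)=\int a_1(\gamma(0))\cdots a_k(\gamma((k-1)\beta))\,\tr\mathrm{hol}(\gamma)\,d\mu(\gamma),
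\end{equation}
with a suitable orientation convention. Here $\mu$ is the Wiener measure on loops of duration $k\beta$. We shall not use this formula, but we take its left hand side as the model for a Wilson loop.

\subsection{Recap of quantum principal bundles}

Let $H$ be a Hopf algebra with invertible antipode, $P$ a right $H$-comodule algebra with coaction $p\mapsto p_{(0)}\ot p_{(1)}$, and $B=P^{coH}$. We call $P$ a {\em quantum principal bundle} if it is faithfully flat as a left $B$-module and
\[\chi:P\ot_BP\to P\ot H,\qquad \chi(p\ot q)=pq_{(0)}\ot q_{(1)}\]
is bijective. We write $h^{<1>}\ot_Bh^{<2>}=\chi^{-1}(1\ot h)$. The Ehresmann-Schauenburg (ES) Hopf algebroid \cite{Sch,HM} is $\CL=\CL(P,H)=(P\ot P)^{coH}$, with
\begin{gather*}
(p\ot p')(q\ot q')=pq\ot q'p',\qquad s(b)=b\ot1,\qquad t(b)=1\ot b,\\
\eps(p\ot p')=pp',\qquad \Delta(p\ot p')=p_{[-1]}\ot_B(p_{[0]}\ot p'),
\end{gather*}
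and bimodule structure $b.X.c=s(b)t(c)X$. Here
\[p_{[-1]}\ot_Bp_{[0]}=(p_{(0)}\ot p_{(1)}{}^{<1>})\ot_Bp_{(1)}{}^{<2>}\in\CL\ot_BP\]
is a multiplicative left coaction of $\CL$ which commutes with the coaction of $H$. For $b\in B$ it obeys
\begin{equation}\label{coact}
p_{[-1]}t(b)\ot_Bp_{[0]}=p_{[-1]}\ot_Bp_{[0]}b,\qquad p_{[-1]}\ot_Bp_{[0]}p'=(p\ot p')\ot_B1,
\end{equation}
the latter for $p\ot p'\in\CL$. Since $h^{<1>}h^{<2>}=\eps(h)$, any representative $\sum_i(p_i\ot p_i')\ot r_i$ of the coaction on $p$ satisfies
\begin{equation}\label{span}
\textstyle\sum_ip_i\ot p_i'r_i=p\ot1.
\end{equation}

We use the following notions from \cite{HM}. The dual $\CL^\vee$ consists of the linear maps $\sigma:\CL\to B$ with $\sigma(t(b)X)=\sigma(X)b$, with product $(\sigma*\eta)(X)=\sigma(s(\eta(X_{(1)}))X_{(2)})$. Its group of units contains the bisections. The group $C^1(\CL,B)$ of {\em extended vertical bisections} consists of the unital convolution-invertible bimodule maps $U:\CL\to B$ with $U(Xs(b))=U(Xt(b))$. The set $Z^2(\CL,B)$ consists of the convolution-invertible bimodule maps $\Gamma:\CL\ot_{B^e}\CL\to B$, where $B^e=B\ot B^{op}$, such that
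\begin{gather}
\Gamma(X,Ys(b))=\Gamma(X,Yt(b)),\label{ii}\\
\Gamma(X,s(\Gamma(Y_{(1)},Z_{(1)}))Y_{(2)}Z_{(2)})=\Gamma(s(\Gamma(X_{(1)},Y_{(1)}))X_{(2)}Y_{(2)},Z),\label{cocy}
\end{gather}
and $\Gamma(1,X)=\eps(X)=\Gamma(X,1)$. The cohomology $\CH^2(\CL,B)$ is the set of orbits for the action
\begin{equation}\label{action}
\Gamma^U(X,Y)=U^{-1}(X_{(1)}t(U^{-1}(Y_{(1)})))\,\Gamma(X_{(2)},Y_{(2)})\,U(X_{(3)}Y_{(3)}).
\end{equation}

\subsection{Recap of connections and differential operators}

Let $(\Omega^1,d)$ be a differential calculus on $B$, spanned by the elements $a\,db$ and finitely generated projective as a right module. A connection on a left module $E$ is a linear map $\nabla:E\to\Omega^1\ot_BE$ with $\nabla(ae)=da\ot e+a\nabla e$. A module map that intertwines two connections is called {\em parallel}. A connection on a bimodule is a {\em bimodule connection} if $\nabla(eb)=(\nabla e)b+\Psi(e\ot db)$ for a bimodule map $\Psi:E\ot_B\Omega^1\to\Omega^1\ot_BE$. The map $\Psi$ is unique, so parallel bimodule maps commute with it. Bimodule connections form a monoidal category, with $\nabla(e\ot f)=\nabla e\ot f+(\Psi\ot\id)(e\ot\nabla f)$, see \cite{BM}.

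Let $\X$ be the bimodule of {\em vector fields}, the right module maps $\xi:\Omega^1\to B$, and put $\nabla_\xi=(\xi\ot\id)\nabla$. The algebra $\CD$ of differential operators is generated by $B$ and $\X$ with relations $a\cdot\xi=a\xi$ and $\xi\cdot a=\xi a+\xi(da)$. Its left modules are the modules with connection, with $\xi$ acting by $\nabla_\xi$ \cite{BB}, \cite[Prop.~6.15]{BM}. By \cite{Gho}, there is a left $B$-bialgebroid $\CK$ (there denoted $B\X^1$) with a map $\CD\to\CK$ such that the monoidal category of left $\CK$-modules is that of bimodule connections.

A {\em strong connection} on $P$ is an $H$-colinear connection $\nabla:P\to\Omega^1\ot_BP$ with $\nabla1=0$, cf.\ \cite{Haj}. We call it {\em multiplicative} if it is a bimodule connection and the product $P\ot_BP\to P$ is parallel. This plays the role of the regular connections of \cite{Dur}.

\section{\bf Parallel transport and cocycles on ES-Hopf algebroids}\label{sec:transport}

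In this section $P$ is any quantum principal bundle and $\CL=\CL(P,H)$.

\subsection{The transport map}

We first extend the correspondence in \cite{HL,HM} between bisections and bundle automorphisms.

\begin{lem}\label{lem:dual}
The formula $\sigma_F(p\ot p')=F(p)p'$ gives an isomorphism from the algebra of colinear maps $F:P\to P$ to $\CL^\vee$. The elements of $C^1(\CL,B)$ correspond to the unital invertible colinear bimodule maps.
\end{lem}
\begin{proof}
Colinearity gives $F(p)p'\in B$. For $\sigma\in\CL^\vee$, the map $F_\sigma(p)=\sigma(p_{[-1]})p_{[0]}$ is colinear, and the two constructions are inverse by (\ref{coact}) and (\ref{span}). Also $(\sigma_F*\sigma_G)(p\ot p')=\sigma_F(G(p)\ot p')=\sigma_{FG}(p\ot p')$. For $X=p\ot p'$ we have
\[\sigma_F(s(b)X)=F(bp)p',\qquad\sigma_F(Xs(b))=F(pb)p',\qquad\sigma_F(Xt(b))=F(p)bp'.\]
So $F$ is a bimodule map exactly when $\sigma_F$ is one and $\sigma_F(Xs(b))=\sigma_F(Xt(b))$. On such maps, $*$ is the opposite of convolution.
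\end{proof}

Following the duality formulae in \cite[Sec.~6.1]{HM}, we call an algebra map $T:\CK\to\CL^\vee$ a {\em morphism of bialgebroids} if $T(s(b))(X)=b\eps(X)$, $T(t(b))(X)=\eps(Xs(b))$ and
\begin{equation}\label{pair}
T(h)(1)=\eps(h),\qquad T(h)(XY)=T(h_{(1)})\big(X\,t(T(h_{(2)})(Y))\big)
\end{equation}
for all $b\in B$, $h\in\CK$ and $X,Y\in\CL$.

\begin{thm}\label{thm:transport}
(1) Strong connections on $P$ correspond bijectively to algebra maps $T:\CD\to\CL^\vee$ with $T(b)=b\eps$ and $T(\xi)(1)=0$ for $b\in B$, $\xi\in\X$. The correspondence is
\[T(\xi)(p\ot p')=(\nabla_\xi p)\,p'.\]

(2) If $F$ is a unital invertible colinear left $B$-module map, then the gauge transform $(\id\ot F)\nabla F^{-1}$ corresponds to $\sigma_F*T(\ )*\sigma_F^{-1}$.

(3) The connection is multiplicative if and only if $T$ extends to a morphism of bialgebroids $\CK\to\CL^\vee$, and the extension is then unique.
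\end{thm}
\begin{proof}
By Lemma~\ref{lem:dual}, an algebra map with $T(b)=b\eps$ is an action of $\CD$ on $P$ by colinear maps that extends the left action of $B$. This is the same as a colinear connection, and $T(\xi)(1)=\nabla_\xi1$. This proves (1). Part (2) holds because the gauge transform has covariant derivatives $F\nabla_\xi F^{-1}$.

For (3), a colinear bimodule connection is the same as an action of $\CK$ by colinear maps that extends the bimodule structure, because the coaction $P\to P\ot H$ is then a parallel bimodule map. So $T$ extends to an algebra map compatible with $s,t$ exactly when $\nabla$ is a bimodule connection, and it does so uniquely. The first equation of (\ref{pair}) says that $B\to P$ is $\CK$-linear, which holds as $\nabla1=0$. For $X=p\ot p'$ and $Y=q\ot q'$, the second reads
\[(h.(pq))\,q'p'=(h_{(1)}.p)(h_{(2)}.q)\,q'p'.\]
By (\ref{span}), applied to both $p$ and $q$, this is equivalent to $\CK$-linearity of the product, that is, to the product being parallel.
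\end{proof}

\subsection{2-cocycles on $\CL(P,H)$}

We will need the meaning of $\CH^2(\CL,B)$ for an arbitrary bundle. The $\triangleleft$-commutative and cleft cases are treated in \cite[Sec.~4]{HM}.

\begin{prop}\label{prop:H2}
Elements $\Gamma\in Z^2(\CL,B)$ correspond bijectively to products $m$ on the $B$-bimodule and $H$-comodule $P$, with the same unit, that make it a quantum principal bundle $P^\Gamma$ over $B$. The correspondence is
\[m(p,q)=\Gamma(p_{[-1]},q_{[-1]})p_{[0]}q_{[0]},\qquad\Gamma(p\ot p',q\ot q')=m(p,q)q'p'.\]
Two cocycles have the same class in $\CH^2(\CL,B)$ if and only if their bundles are isomorphic by a colinear algebra map fixing $B$.
\end{prop}
\begin{proof}
By (\ref{coact}) and (\ref{span}), the two formulae are well defined and inverse to each other, as maps between colinear bimodule maps $m:P\ot_BP\to P$ and bimodule maps $\Gamma:\CL\ot_{B^e}\CL\to B$ obeying (\ref{ii}). Here (\ref{ii}) corresponds to right $B$-linearity of $m$. Let $X=p\ot p'$, $Y=q\ot q'$ and $Z=r\ot r'$. Then
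\[s(\Gamma(Y_{(1)},Z_{(1)}))Y_{(2)}Z_{(2)}=m(q,r)\ot r'q',\]
so the two sides of (\ref{cocy}) are $m(p,m(q,r))r'q'p'$ and $m(m(p,q),r)r'q'p'$. Hence (\ref{cocy}) is equivalent to associativity, by (\ref{span}). In the same way, $\Gamma$ is normalised exactly when $1$ is a unit for $m$.

Next put $J_\Gamma(p\ot q)=\Gamma(p_{[-1]},q_{[-1]})p_{[0]}\ot_Bq_{[0]}$, and let $\mu$ be the original product. The map $J_\Gamma$ commutes with the coaction of $H$ on each factor. We have $m=\mu J_\Gamma$ and $\chi J_\Gamma=\chi_m$, where $\chi_m(p\ot q)=m(p,q_{(0)})\ot q_{(1)}$. By coassociativity, $J_{\Gamma\star\Gamma'}=J_{\Gamma'}J_\Gamma$ for the convolution product $\star$. So if $\Gamma$ is invertible then $\chi_m$ is bijective. Conversely, if $\chi_m$ is bijective, let $\Gamma'$ correspond to $m'=\mu J_\Gamma^{-1}$. Then $\chi_{m'}=\chi J_\Gamma^{-1}$, so $J_{\Gamma'}=J_\Gamma^{-1}$ and $\Gamma'$ is inverse to $\Gamma$.

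Finally, let $U=\sigma_F\in C^1(\CL,B)$. The first identity of (\ref{coact}) gives
\[F^{-1}(p)\ot_BF^{-1}(q)=U^{-1}(p_{[-1]}t(U^{-1}(q_{[-1]})))\,p_{[0]}\ot_Bq_{[0]}.\]
Applying $m$ and then $F$, and comparing with (\ref{action}), we see that $\Gamma^U$ corresponds to $F\circ m\circ(F^{-1}\ot F^{-1})$. The last claim now follows from Lemma~\ref{lem:dual}.
\end{proof}

\section{\bf Wilson loops on compact quantum manifolds}

\subsection{Laplacians}

The following definition collects the properties of the base that we use. Its first two conditions are algebraic and the last two express ellipticity.

\begin{defi}\label{def:cqm}
A compact quantum manifold consists of a unital $*$-algebra $B$ together with:
\begin{itemize}
\item a faithful state $\varphi$ and an automorphism $\varsigma$ with $\varphi(ab)=\varphi(b\varsigma(a))$;
\item a $*$-calculus $\Omega^1=B\,dB$, so that $(da)^*=d(a^*)$, and a linear map $\delta:\Omega^1\to B$;
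\item a bimodule map $g:\Omega^1\ot_B\Omega^1\to B$ with $g(\omega,\eta)^*=g(\eta^*,\omega^*)$.
\end{itemize}
We require the following for all $a\in B$ and $\omega\in\Omega^1$.
\begin{itemize}
\item[(1)] $\omega=\sum_ig(\omega,\omega_i^*)\omega_i$ for a fixed finite family $\omega_i\in\Omega^1$.
\item[(2)] $\varphi(g(\omega,da))=\varphi(\delta(\omega)a)$ and $\varphi(g(da,\omega))=\varphi(g(\omega,d\varsigma(a)))$.
\item[(3)] On the completion $L^2(B)$ for $(a|b)=\varphi(ab^*)$, the positive operator $\square=\delta d$ is essentially self-adjoint and $e^{-\beta\square}$ is of trace class for all $\beta>0$. Moreover $B=\bigcap_rL^2_r$, where $L^2_r=\Dom(1+\square)^{r/2}$.
\item[(4)] The map $x\mapsto ax$ is bounded on $L^2(B)$. For every integer $r\ge0$, the maps $x\mapsto xa$ and $x\mapsto g(dx,\omega)$ are bounded $L^2_r\to L^2_r$ and $L^2_{r+1}\to L^2_r$ respectively.
\end{itemize}
\end{defi}

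For the smooth functions on a closed Riemannian manifold, these are standard facts. If $B$ and $\Omega^1$ are finite dimensional, as for a finite graph with symmetric positive weights, then (3) and (4) are automatic. Further examples are in Section~\ref{sec:ex}.

We write $\omega^\sharp=g(\omega,\ )\in\X$. The adjoint of (1) is $\omega=\sum_i\omega_i^*g(\omega_i,\omega)$. Hence $\Omega^1$ is finitely generated projective as a right module, and $\xi=\sum_i\xi(\omega_i^*)\omega_i^\sharp$ for every $\xi\in\X$. In particular, {\em the gradients $(da)^\sharp$ generate $\X$ as a left module}. We also have
\begin{equation}\label{div}
\delta(x\omega)=x\,\delta(\omega)-g(dx,\omega)
\end{equation}
for $x\in B$. Indeed, by (2), for all $a\in B$,
\begin{align*}
\varphi(\delta(x\omega)a)&=\varphi\big(g(\omega,(da)\varsigma(x))\big)=\varphi\big(g(\omega,d(a\varsigma(x)))\big)-\varphi\big(g(\omega a,d\varsigma(x))\big)\\
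&=\varphi(x\delta(\omega)a)-\varphi(g(dx,\omega)a).
\end{align*}

A {\em hermitian module} is a left module $E$ with a $B$-valued form such that $\la ae,f\ra=a\la e,f\ra$ and $\la e,f\ra^*=\la f,e\ra$, and which has a finite {\em frame}, meaning that $e=\sum_{i=1}^N\la e,e_i\ra e_i$ for all $e$. Equivalently, $E=B^N\mathsf p$ for a projection $\mathsf p\in M_N(B)$, with $\la x,y\ra=xy^*$ on row vectors. It is a {\em hermitian bimodule} if it is a bimodule and $\la eb,f\ra=\la e,fb^*\ra$. A {\em unitary} map is a bijection that preserves $\la\ ,\ \ra$.

Let $L^2(E)$ be the completion for $(e|f)=\varphi(\la e,f\ra)$. Left multiplication by $a$ is bounded, and its adjoint is left multiplication by $a^\dagger=\varsigma(a)^*$. In the bimodule case, right multiplication by $b$ is given by a matrix over $B$, so it is bounded, and its adjoint is right multiplication by $b^*$. We give $\Omega^1\ot_BE$ the positive form $(\omega\ot e|\eta\ot f)=\varphi(g(\omega\la e,f\ra,\eta^*))$. A connection is {\em hermitian} if
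\[d\la e,f\ra=\la\nabla e,f\ra+\la\nabla f,e\ra^*,\qquad\text{where }\la\omega\ot e,f\ra=\omega\la e,f\ra.\]

\begin{lem}\label{lem:lap}
Let $\nabla$ be a hermitian connection on $E$. It has a formal adjoint $\nabla^*$, and $\square_E=\nabla^*\nabla$ is the action on $E$ of the element $\sum_i(\delta(\omega_i^*)-(\omega_i^*)^\sharp)\cdot\omega_i^\sharp$ of $\CD$. For $a\in B$ and $e\in E$,
\begin{equation}\label{comm}
\square_E(ae)-a\,\square_Ee=(\square a)e-2\nabla_{(da)^\sharp}e.
\end{equation}
\end{lem}
\begin{proof}
Using the hermitian condition and then (2),
\[(\omega\ot e|\nabla f)=\varphi\big(g(\omega,\la\nabla f,e\ra^*)\big)=\varphi\big(g(\omega,d\la e,f\ra-\la\nabla e,f\ra)\big)=(\delta(\omega)e-\nabla_{\omega^\sharp}e\,|\,f).\]
So $\nabla^*(\omega\ot e)=\delta(\omega)e-\nabla_{\omega^\sharp}e$. The expression for $\square_E$ follows from $\nabla e=\sum_i\omega_i^*\ot\nabla_{\omega_i^\sharp}e$. By (\ref{div}), $\nabla^*(a\nabla e)=a\,\square_Ee-\nabla_{(da)^\sharp}e$. Adding $\nabla^*(da\ot e)=(\square a)e-\nabla_{(da)^\sharp}e$ gives (\ref{comm}).
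\end{proof}

\begin{lem}\label{lem:ell}
The operator $\square_E$ is essentially self-adjoint on $E$. For its closure, $e^{-\beta\square_E}$ is of trace class for all $\beta>0$, and $E=\bigcap_k\Dom\square_E^k$.
\end{lem}
\begin{proof}
The complement $B^N(1-\mathsf p)$ has the hermitian connection $x\mapsto(dx)(1-\mathsf p)$. The Laplacian of the orthogonal direct sum is the direct sum of the Laplacians, so we may assume that $E=B^N$. Then $\nabla x=dx+xA$ with $A\in M_N(\Omega^1)$. The formula for $\nabla^*$ and (\ref{div}) give $\square_E=\square+K$, where
\[Kx=-2g(dx,A)+x\big(\delta(A)-g(A,A)\big)\]
with matrix multiplication understood. The operator $K$ is symmetric, and it is bounded $L^2_{r+1}\to L^2_r$ by (4). Hence it is infinitesimally bounded relative to $\square$. By the Kato-Rellich theorem, $\square_E$ is self-adjoint on $L^2_2$ with core $B^N$.

Next, $|(Kx|x)|\le\frac12(\square x|x)+C\|x\|^2$ for some $C$, so $\square_E\ge\frac12\square-C$. The min-max principle and (3) then show that $e^{-\beta\square_E}$ is of trace class. Finally, suppose that $x\in L^2_r$ with $r\geq2$ and that $\square_Ex\in L^2_{r-1}$. Then $\square x=\square_Ex-Kx\in L^2_{r-1}$, so $x\in L^2_{r+1}$. Induction gives $\Dom\square_E^k=L^2_{2k}$, and (3) completes the proof.
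\end{proof}

\subsection{Completeness of Wilson loops}

We fix one $\beta>0$ for the rest of the paper, and follow (\ref{FK}).

\begin{defi}
The left Wilson loops of a hermitian module with hermitian connection are the numbers
\[w_E(c_1,\dots,c_k)=\Tr\big(c_1e^{-\beta\square_E}\cdots c_ke^{-\beta\square_E}\big),\qquad k\ge1,\quad c_j\in B.\]
The Wilson loops of a hermitian bimodule with hermitian connection are given by the same formula with $c_j\in B^e$, acting by $(a\ot b)e=aeb$.
\end{defi}

We do not require a bimodule connection here. The next lemma is a version for compact operators of the theorem of Specht \cite{Spe}.

\begin{lem}\label{lem:specht}
Let $\CJ$ be a $*$-ideal in a $*$-algebra $\CA$, and let $\pi,\pi'$ be $*$-representations of $\CA$ by bounded operators on Hilbert spaces. Suppose that in both of them $\CJ$ acts nondegenerately by trace class operators, and that $\Tr\pi(j)=\Tr\pi'(j)$ for all $j\in\CJ$. Then $\pi$ and $\pi'$ are unitarily equivalent.
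\end{lem}
\begin{proof}
We have $\|\pi(j)\|^2=\lim_k\big(\Tr\pi((j^*j)^k)\big)^{1/k}=\|\pi'(j)\|^2$. So $\pi(j)\mapsto\pi'(j)$ extends to an isomorphism $\Theta$ between the norm closures of $\pi(\CJ)$ and $\pi'(\CJ)$. These are $C^*$-algebras of compact operators. A nondegenerate representation of such an algebra is a direct sum of irreducible ones, with multiplicities given by the ranks of the minimal projections \cite[Sec.~1.4]{Arv}.

Let $e$ be a projection in the first algebra and choose $j=j^*\in\CJ$ with $\|\pi(j)-e\|<\frac12$. Then also $\|\pi'(j)-\Theta(e)\|<\frac12$. By the min-max principle, the ranks of $e$ and $\Theta(e)$ are the numbers of eigenvalues greater than $\frac12$ of $\pi(j)$ and $\pi'(j)$ respectively. These numbers agree. Indeed, the finite measure $\sum_\lambda\lambda^2\delta_\lambda$, summed over the eigenvalues with multiplicity, has compact support and is determined by its moments $\Tr\pi(j^{k+2})$.

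Hence there is a unitary $U$ with $U\pi(j)=\pi'(j)U$ for all $j\in\CJ$. For $a\in\CA$ we get $U\pi(a)\pi(j)=\pi'(aj)U=\pi'(a)U\pi(j)$. Nondegeneracy gives $U\pi(a)=\pi'(a)U$.
\end{proof}

\begin{thm}\label{thm:wilson}
Let $E,E'$ be hermitian modules with hermitian connections over a compact quantum manifold. They have the same left Wilson loops if and only if there is a parallel unitary module map $E\to E'$. If they are hermitian bimodules, then they have the same Wilson loops if and only if there is a parallel unitary bimodule map $E\to E'$.
\end{thm}
\begin{proof}
We treat bimodules. For left modules, replace $B^e$ by $B$ throughout. A parallel unitary bimodule map intertwines the Laplacians and the actions of $B^e$, so it preserves Wilson loops.

Conversely, let $\CA$ be the free product of $B^e$, with involution $a\ot b\mapsto a^\dagger\ot b^*$, and the polynomial algebra on a self-adjoint element $h$. Let $\CJ$ be the ideal generated by $h$. We represent $\CA$ on $L^2(E)$ and $L^2(E')$ by sending $h$ to $e^{-\beta\square_E}$ and $e^{-\beta\square_{E'}}$. These operators are of trace class by Lemma~\ref{lem:ell}, and they have dense range. By cyclicity, the trace of any word in $\CJ$ is a Wilson loop. So Lemma~\ref{lem:specht} gives a Hilbert space unitary $U:L^2(E)\to L^2(E')$ which commutes with $B^e$ and intertwines the heat operators.

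By the spectral theorem, $U$ intertwines the self-adjoint operators $\square_E$ and $\square_{E'}$. It therefore maps $E$ onto $E'$, by the last part of Lemma~\ref{lem:ell}. For all $a\in B$,
\[\varphi(a\la Ue,Uf\ra)=(U(ae)|Uf)=(ae|f)=\varphi(a\la e,f\ra),\]
so $U$ preserves the $B$-valued form. Finally, (\ref{comm}) shows that $U\nabla_{(da)^\sharp}=\nabla'_{(da)^\sharp}U$ for all $a$. Since gradients generate $\X$, we get $U\nabla_\xi=\nabla'_\xi U$ for all $\xi\in\X$. Thus $U$ is parallel.
\end{proof}

\section{\bf Wilson loops and non-Abelian cohomology}\label{sec:coh}

We now apply Theorem~\ref{thm:wilson} to the bundles associated to a quantum principal bundle $P$ over a compact quantum manifold $B$. Let $H$ be the Hopf $*$-algebra of a compact quantum group and $\CC$ its category of finite-dimensional unitary left comodules. For $V\in\CC$, let $E_V\subseteq P\ot V$ be the cotensor product over $H$. This defines a faithful functor $E$ to $B$-bimodules, and the product of $P$ induces natural isomorphisms
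\[\mu_{V,W}:E_V\ot_BE_W\to E_{V\ot W},\]
see \cite{Sch2}. As $H$ is cosemisimple, $P\cong\bigoplus_VE_V\ot V^*$, summed over the simple objects. So colinear maps and strong connections on $P$ amount to families of maps and connections on the $E_V$ with $V$ simple, the connection on $E_\C=B$ being $d$.

\subsection{The general case}

\begin{defi}
A unitary bundle is a quantum principal bundle $P$ with a hermitian bimodule structure on each $E_V$, equal to $\la a,b\ra=ab^*$ on $E_\C$, such that $E$ preserves adjoints and each $\mu_{V,W}$ is unitary for the form $\la e\ot f,e'\ot f'\ra=\la e\la f,f'\ra,e'\ra$. A strong connection is hermitian if it is so on each $E_V$. Its Wilson loops are the $w_{E_V}$, for all simple $V$.
\end{defi}

For example, let $P$ be a comodule $*$-algebra. Then $\la e,f\ra=\sum_ie_if_i^*$, in components for a suitably normalised basis of $V$, gives a unitary bundle whenever these forms have frames. A colinear map is called unitary if it is so on each $E_V$. An {\em isomorphism} of unitary bundles with connection is a parallel unitary colinear algebra map fixing $B$. We call $\Gamma\in Z^2(\CL,B)$ {\em unitary} if $P^\Gamma$, with the forms of $P$, is again a unitary bundle. A strong connection on $P$ is also one on $P^\Gamma$, since the bimodule and the comodule are unchanged.

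\begin{thm}\label{thm:main}
Let $\nabla$ be a hermitian strong connection on a unitary bundle $P$, and let $\CL=\CL(P,H)$.

(1) A hermitian strong connection on $P$ has the same Wilson loops as $\nabla$ if and only if it is the gauge transform of $\nabla$ by a unitary element of $C^1(\CL,B)$. It has the same left Wilson loops if and only if it is the gauge transform by a unital unitary colinear left $B$-module map.

(2) A unitary bundle with hermitian strong connection $(P',\nabla')$ has the same Wilson loops as $(P,\nabla)$ if and only if it is isomorphic to $(P^\Gamma,\nabla)$ for a unitary $\Gamma\in Z^2(\CL,B)$. The quantum principal bundles $P'$ that occur correspond, up to isomorphism, to the classes in $\CH^2(\CL,B)$ that contain a unitary cocycle.
\end{thm}
\begin{proof}
Wilson loops depend only on the hermitian bimodules $E_V$ and their connections, and are invariant under parallel unitary maps. This gives the `if' statements.

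Suppose that $(P',\nabla')$ has the same Wilson loops as $(P,\nabla)$. Theorem~\ref{thm:wilson} gives a parallel unitary bimodule map $E_V\to E'_V$ for each simple $V$, and we take the identity for $V=\C$. These maps assemble to a unital parallel colinear bimodule isomorphism $F:P\to P'$. It is unitary on every $E_V$, since an orthogonal decomposition of $V$ gives one of $E_V$.

If $P'=P$, then $\sigma_F\in C^1(\CL,B)$ by Lemma~\ref{lem:dual}, which proves the first part of (1). The second part follows in the same way from the left module case of Theorem~\ref{thm:wilson}. In general, $m(p,q)=F^{-1}(F(p)F(q))$ is the product of $P^\Gamma$ for some $\Gamma\in Z^2(\CL,B)$, by Proposition~\ref{prop:H2}. This $\Gamma$ is unitary because $F$ is unitary and $P'$ is a unitary bundle. Then $F$ is an isomorphism $(P^\Gamma,\nabla)\to(P',\nabla')$. The last claim of (2) follows from the last claim of Proposition~\ref{prop:H2}.
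\end{proof}

\subsection{The irreducible multiplicative case}

If $\nabla$ is multiplicative, then $E$ is a monoidal functor from $\CC$ to bimodule connections. We call $\nabla$ {\em irreducible} if this functor is fully faithful. For a classical bundle over a connected manifold, this holds when the holonomy is dense in the structure group.

An {\em invariant unitary 2-cocycle} on $H$ is a natural unitary automorphism $\gamma_{V,W}$ of $V\ot W$ in $\CC$, trivial if $V$ or $W$ is $\C$, such that
\[\gamma_{V\ot W,W'}(\gamma_{V,W}\ot\id)=\gamma_{V,W\ot W'}(\id\ot\gamma_{W,W'}).\]
Two of these are cohomologous if $c_{V\ot W}\gamma_{V,W}=\gamma'_{V,W}(c_V\ot c_W)$ for a natural unitary automorphism $c$ of the identity functor. We write $\CH^2_{inv}(H)$ for the set of classes.

\begin{thm}\label{thm:irred}
Let $\nabla$ be an irreducible multiplicative hermitian connection on a unitary bundle $P$.

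(1) The isomorphism classes of unitary bundles with multiplicative hermitian connection that have the same Wilson loops as $(P,\nabla)$ are in bijection with $\CH^2_{inv}(H)$.

(2) Let $(P',\nabla')$ satisfy the same hypotheses, for another compact quantum group $H'$. If the two sets of functions $\{w_{E_V}\}$ and $\{w_{E'_{V'}}\}$, taken over simple objects, are equal, then $\CC$ and $\CC'$ are monoidally equivalent.
\end{thm}
\begin{proof}
(1) Given $\gamma$, the natural maps $\mu^\gamma_{V,W}=E(\gamma_{V,W})\mu_{V,W}$ define a colinear bimodule map $m:P\ot_BP\to P$. It is associative and unital by the conditions on $\gamma$. The map $\chi^{-1}\chi_m$ acts on $E_V\ot_BE_W$ as $\mu_{V,W}^{-1}\mu^\gamma_{V,W}$, so it is bijective. The maps $\mu^\gamma_{V,W}$ are unitary and parallel. We thus obtain a unitary bundle $P^\gamma$ on which $\nabla$ is multiplicative, with unchanged Wilson loops.

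Conversely, by Theorem~\ref{thm:main}, any bundle as in the statement is isomorphic to some $(P^\Gamma,\nabla)$ with $\nabla$ multiplicative for the new product $\mu^\Gamma$. Then $\mu^\Gamma_{V,W}\mu_{V,W}^{-1}$ is a parallel unitary bimodule automorphism of $E_{V\ot W}$. By irreducibility it equals $E(\gamma_{V,W})$ for a unique $\gamma_{V,W}$. Since $E$ is faithful and preserves adjoints, $\gamma$ is natural and unitary. The unit and associativity laws for the two products give the cocycle conditions. Hence $P^\Gamma=P^\gamma$.

Finally, an isomorphism $(P^\gamma,\nabla)\to(P^{\gamma'},\nabla)$ acts on $E_V$ as a parallel unitary bimodule map, hence as $E(c_V)$ with $c$ natural and unitary. Such a family is an algebra map exactly when $c_{V\ot W}\gamma_{V,W}=\gamma'_{V,W}(c_V\ot c_W)$.

(2) By Theorem~\ref{thm:wilson}, the fully faithful monoidal functors $E$ and $E'$ take simple objects to the same bimodule connections, up to isomorphism. Both categories are semisimple, so the two functors have the same essential image. This image is monoidally equivalent to both $\CC$ and $\CC'$.
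\end{proof}

\begin{cor}
Let $H=\CO_q[G]$ with $q>0$ and $G$ compact, simple and simply connected. Among unitary bundles with multiplicative hermitian connection, an irreducible one is determined up to isomorphism by its Wilson loops, unless $G=\mathrm{Spin}(4n)$ with $n\ge2$. In that case exactly two isomorphism classes share these Wilson loops.
\end{cor}
\begin{proof}
Let $\Lambda$ be the weight lattice modulo the root lattice. Neshveyev and Tuset \cite{NT} proved that invertible invariant 2-cocycles modulo coboundaries form the group $H^2(\Lambda,U(1))$. Every class is represented by a unitary cocycle that acts on a product of simple objects by a scalar, depending only on the classes of their highest weights in $\Lambda$. If two unitary cocycles are related by an invertible $c$, then they are also related by $c/|c|$, because the coboundary of $|c|$ is both positive and unitary. So $\CH^2_{inv}(H)=H^2(\Lambda,U(1))$. The group $\Lambda$ is cyclic except for $\mathrm{Spin}(4n)$, where it is $\Z_2\times\Z_2$ and $H^2(\Lambda,U(1))=\Z_2$.
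\end{proof}

In particular, take a classical $\mathrm{Spin}(4n)$-bundle with dense holonomy. It has exactly one partner with the same Wilson loops. This partner is noncommutative, since its two half-spin components anticommute.

\section{\bf The $q$-sphere and noncommutative tori}\label{sec:ex}

\subsection{The $q$-sphere}

Let $A=\CO_q[SU_2]$ with $0<q<1$, and let $\varphi$ be its Haar state, with modular automorphism $\varsigma$. Write $A=\bigoplus_nA_n$ for the grading of the $q$-Hopf fibration, and $x(\ell)$ for the component of $x$ of spin $\ell$. Let $A_n^\infty$ be the completion of $A_n$ in the norms
\begin{equation}\label{norms}
\textstyle\|x\|_r^2=\sum_\ell q^{-2r\ell}\|x(\ell)\|^2,\qquad r\ge0.
\end{equation}
Multiplication on either side by an element $b$ of spin $m$ changes spin by at most $m$. By the orthogonality relations, it has norm at most $C^m\|b\|$ on $L^2$, where $C$ depends only on $q$. Hence $P=\bigoplus_nA_n^\infty$ is a $*$-algebra, and multiplication by its elements is bounded in each norm (\ref{norms}).

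We take $B=A_0^\infty$ with the standard two-dimensional calculus \cite{Maj}. Thus $\Omega^1=A_2^\infty\oplus A_{-2}^\infty$ and $d=(\partial_+,\partial_-)$, normalised so that $\partial_-(b)=\partial_+(b^*)^*$, with $(\omega_+,\omega_-)^*=(\omega_-^*,\omega_+^*)$. We have $\varsigma\partial_\pm=\kappa^{\pm1}\partial_\pm\varsigma$, where $\kappa$ is a power of $q$. Put
\[g(\omega,\eta)=\omega_+\eta_-+\kappa\,\omega_-\eta_+.\]
Condition (1) of Definition~\ref{def:cqm} follows from unitarity of the spin one matrix. The choice of $\kappa$ gives the symmetry in (2). The operators $\partial_\pm$ preserve spin, and their adjoints define $\delta$. On spin $\ell$, the operator $\square$ acts as a fixed positive multiple of $[\ell]_q[\ell+1]_q$, with multiplicity $2\ell+1$. So the Sobolev norms are equivalent to (\ref{norms}), and (3) and (4) follow.

Thus $B$ is a compact quantum manifold whose state is not a trace. Unitarity of the higher spin matrices provides frames for the $A_n^\infty$, so the $q$-Hopf fibration $P$ is a unitary bundle and Theorem~\ref{thm:main} applies to it.

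\subsection{Open Wilson lines on noncommutative tori}

Let $\theta$ be a real antisymmetric $n\times n$ matrix. Let $B$ be the algebra of rapidly decreasing series $\sum_{k\in\Z^n}a_ku^k$ in unitaries with $u^ku^l=e^{i\pi k\cdot\theta l}u^{k+l}$. It has the trace $\tau(a)=a_0$ and the automorphisms $\alpha_x(u^k)=e^{2\pi ik\cdot x}u^k$ for $x\in\R^n$, with generators $\partial_j$. We have
\begin{equation}\label{inner}
u^ka\,u^{-k}=\alpha_{-\theta k}(a).
\end{equation}
With $\Omega^1=B^n$, $d=(\partial_j)$, $g(\omega,\eta)=\sum_j\omega_j\eta_j$ and $\delta\omega=-\sum_j\partial_j\omega_j$, this is a compact quantum manifold. Here there is also transport along actual paths.

Let $E=B^N\mathsf p$ have a hermitian connection, extended to $B^N$ as in the proof of Lemma~\ref{lem:ell}. Then $\nabla_jy=\partial_jy+yA_j$ with $A_j^*=-A_j\in M_N(B)$. For $x\in\R^n$, put $\nabla_x=\sum_jx_j\nabla_j$ and $A_x=\sum_jx_jA_j$. The equation $\dot c(r)=\alpha_{rx}(A_x)c(r)$ with $c(0)=1$ is solved by its Dyson series, which converges in $M_N(B)$ together with all its derivatives in $x$. The maps $y\mapsto\alpha_{rx}(y)c(r)$ form the unitary group $e^{r\nabla_x}$, which preserves $E$.

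For a polygonal path $\gamma$ with increments $x_1,\dots,x_m$ and displacement $|\gamma|=\sum_ix_i$, put $T_\gamma=e^{\nabla_{x_m}}\cdots e^{\nabla_{x_1}}$. Then
\begin{equation}\label{Tgamma}
T_\gamma(y\mathsf p)=\alpha_{|\gamma|}(y)\,C_\gamma
\end{equation}
for all $y\in B^N$, where $C_\gamma\in M_N(B)$ depends smoothly on the increments. If $|\gamma|\in\theta k+\Z^n$, then $u^kT_\gamma$ is $B$-linear by (\ref{inner}), with matrix $u^kC_\gamma$. The {\em open Wilson line} is its trace,
\[w_E(\gamma,k)=\tau(\tr u^kC_\gamma),\qquad|\gamma|\in\theta k+\Z^n.\]
For $\theta=0$, these are the Fourier coefficients of the usual Wilson loops as functions of the base point. We write $x\gamma$ for $\gamma$ followed by the segment $x$.

\begin{lem}\label{lem:trace}
Let $f\in C_c^\infty(\R^n)$, let $k\in\Z^n$ and let $\gamma$ be any polygonal path. Then the operator $K=\int f(x)\,u^kT_{x\gamma}\,dx$ on $L^2(E)$ is of trace class, and
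\[\Tr K=\sum_{m\in\Z^n}f(x_m)\,w_E(x_m\gamma,k),\qquad x_m=m+\theta k-|\gamma|.\]
\end{lem}
\begin{proof}
Extend $K$ by zero to $L^2(B)^N$. By (\ref{inner}) and (\ref{Tgamma}), $Ky=\int\alpha_z(y)M(z)\,dz$, where $z=x+|\gamma|-\theta k$ and $M(z)=f(x)u^kC_{x\gamma}$. In the orthonormal basis given by the $u^l$ in each of the $N$ positions, $K$ has entries
\[\int e^{2\pi il\cdot z}\,\tau\big(u^lM_{ij}(z)u^{-l'}\big)\,dz.\]
These decrease rapidly in both $l$ and $l-l'$, since $M$ is smooth and compactly supported with values in $M_N(B)$. They are therefore absolutely summable, so $K$ is of trace class. By Poisson summation,
\[\Tr K=\sum_l\int e^{2\pi il\cdot z}\,\tau(\tr M(z))\,dz=\sum_{m}\tau(\tr M(m)),\]
which is the stated formula.
\end{proof}

\begin{thm}\label{thm:torus}
For any $n$ and $\theta$, two hermitian modules with hermitian connections over the noncommutative torus have the same open Wilson lines if and only if there is a parallel unitary module map between them.
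\end{thm}
\begin{proof}
Such a map intertwines the operators $u^kT_\gamma$, so it preserves their traces. Conversely, let $\CA$ be the free $*$-algebra on symbols for the operators $u^k$, $e^{\nabla_x}$ and $h_f=\int f(x)e^{\nabla_x}dx$, with $f\in C_c^\infty(\R^n)$. The involution is given by $k\mapsto-k$, $x\mapsto-x$ and $f(x)\mapsto\overline{f(-x)}$. Let $\CJ$ be the ideal generated by the $h_f$. The algebra $\CA$ is represented on $L^2(E)$ and on $L^2(E')$. Each $h_f$ is of trace class by Lemma~\ref{lem:trace}. Also $\CJ$ acts nondegenerately, since $h_f\to1$ strongly as $f$ runs through an approximate identity.

Consider a word in $\CJ$. By cyclicity of the trace, we may assume that it begins with some $h_f$. Write the other factors of this type as integrals. Then move all the $u^k$ to the left, using $e^{\nabla_x}u^k=e^{2\pi ik\cdot x}u^ke^{\nabla_x}$. The trace of the word becomes an integral, over a compact set of parameters, of traces as in Lemma~\ref{lem:trace}, with weights that do not depend on the connection. We may exchange the trace with this integral because $h_f$ is of trace class and the remaining factors are bounded and strongly continuous. So the traces of the word on $L^2(E)$ and $L^2(E')$ agree.

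Lemma~\ref{lem:specht} now gives a Hilbert space unitary $U$ which commutes with the $u^k$, hence with $B$, and which intertwines the groups $e^{r\nabla_j}$ and $e^{r\nabla'_j}$. It therefore intertwines their generators, the closures of $\nabla_j$ and $\nabla_j'$. Each of these differs from the closure of $\partial_j$ by a bounded operator. So the closed form of $\square_E$ is $\sum_j\|\nabla_je\|^2$ on the intersection of the domains of the generators, and likewise for $E'$. Hence $U$ intertwines $\square_E$ and $\square_{E'}$. As in the proof of Theorem~\ref{thm:wilson}, it restricts to a parallel unitary map $E\to E'$.
\end{proof}

For a unitary bundle $P$ over the torus, the maps $T_\gamma$ on the $E_V$ assemble to an invertible element of $\CL(P,H)^\vee$, by Lemma~\ref{lem:dual}. Applying Theorem~\ref{thm:torus} to each $E_V$ shows that the second part of Theorem~\ref{thm:main}(1) also holds with open Wilson lines in place of left Wilson loops.

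\end{document}
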